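# Exponentiable algebrads without robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blom, Loubaton and Ruit proved that a Conduché condition (CC) is sufficient for a map of algebrads over an algebraic pattern to be exponentiable, and that it is necessary when the pattern is robust. We show that (CC) is not necessary in general. We give a strictly weaker sufficient condition and a necessary condition, both valid over every pattern. They coincide over a class of patterns containing all sound ones, and there they characterize the exponentiable maps. Within this class we determine exactly when (CC) is necessary. In particular, one of the robustness axioms suffices by itself.

## 1. Introduction

"Category" means ∞-category, and patterns and algebrads are small. An *algebraic pattern* [CH] is a category $O$ with an (inert, active) factorization system and a class of elementary objects. Let $E(x)$ be the category of inert arrows from $x$ to elementary objects. We call their targets the *elementary quotients* of $x$.

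An *$O$-algebrad*, or weak Segal fibration, is a functor $X\to O$ such that:

* **(A1)** inert arrows $\alpha$ have cocartesian lifts $\bar x\to\alpha_!\bar x$;
* **(A2)** $X_x\to\lim_{(x\to e)\in E(x)}X_e$ is an equivalence for all $x$;
* **(A3)** $\operatorname{Map}^f(\bar x,\bar y)\to\lim_{\alpha\in E(y)}\operatorname{Map}^{\alpha f}(\bar x,\alpha_!\bar y)$ is an equivalence for all $f\colon x\to y$, $\bar x\in X_x$ and $\bar y\in X_y$.

Here $\operatorname{Map}^f$ is the space of arrows over $f$. Algebrads, with the functors over $O$ preserving the lifts in (A1), form a category $\mathcal A(O)$. Each algebrad is itself a pattern: its inert arrows are those lifts, and its active arrows and elementary objects are detected in $O$.

A map $p\colon P\to Q$ of algebrads is *exponentiable* if $P\times_Q-$ has a right adjoint on $\mathcal A(O)_{/Q}$. This right adjoint is Day convolution.

### Previous results

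Exponentiable functors were characterized by Giraud and Conduché, and for ∞-categories by Lurie [HA, B.3] and Ayala–Francis [AF]. Sufficient conditions are due to Lurie [HA, 2.2.6] and Hinich [Hi] for ∞-operads, and to Nardin–Shah [NS] for equivariant ∞-operads. Pisani [Pi] and Thompson–Carlson [TC] characterized exponentiability for ordinary multicategories and virtual double categories.

The best general results known to me are those of Blom–Loubaton–Ruit [BLR]. They concern the following condition.

**(CC)** For all active $x\xrightarrow{h}y\xrightarrow{g}e$ in $Q$ with $e$ elementary, and every lift $f$ of $gh$ to $P$, the category of factorizations of $f$ over $g\circ h$ is weakly contractible.

They prove that (CC) implies exponentiability (Theorem A), ask whether the converse holds, and prove it for *robust* patterns (Theorem B). A robust pattern is sound and saturated, detects inert arrows on elementary quotients, and satisfies four further conditions on $x\mapsto\pi_0|E(x)|$.

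### New results

**Definition.** An active arrow $s\colon w\to y$ in a pattern is *locally invertible* if $\alpha s$ is inert for every $\alpha\in E(y)$. It is *neutral* if, in addition, the resulting functor $s^*\colon E(y)\to E(w)$ is an equivalence. A pattern is *tame* if all locally invertible arrows are neutral. It is *separated* if they are all invertible.

Fix $p\colon P\to Q$, an active arrow $g\colon y\to e$ of $Q$ with $e$ elementary, and $c\in P$ over $e$. Put
$$\mathcal R=P^{\rm act}_{/c}\times_{Q^{\rm act}_{/e}}Q^{\rm act}_{/y}.$$
Its objects are pairs $(f,h)$ of active arrows with an identification $p(f)\simeq gh$. Let
$$\mathcal R^{\rm iso}\subset\mathcal R^{\rm neu}\subset\mathcal R^{\rm loc}\subset\mathcal R$$
be the full subcategories where $h$ is invertible, neutral, or locally invertible, respectively.

The factorization category in (CC) is the comma category of $\mathcal R^{\rm iso}$ under $(f,h)$. So (CC) says that $\mathcal R^{\rm iso}\subset\mathcal R$ is cofinal for all $(g,c)$. We introduce two variants.

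* **(NC)** $\mathcal R^{\rm neu}\subset\mathcal R$ is cofinal for all $(g,c)$.
* **(LC)** $\mathcal R^{\rm loc}\subset\mathcal R$ is cofinal for all $(g,c)$.

These again ask for weakly contractible categories of factorizations of $f$. The middle object now lies over some $w$ equipped with a neutral, or locally invertible, arrow $w\to y$ compatible with $h$ and $g$.

**Theorem 1.** *For every algebraic pattern $O$ and every map $p$ of $O$-algebrads,*
$$\text{(CC)}\ \Longrightarrow\ \text{(NC)}\ \Longrightarrow\ p\text{ is exponentiable}\ \Longrightarrow\ \text{(LC)}.$$

**Theorem 2.** *Every sound pattern and every separated pattern is tame. Over a tame pattern, exponentiability is equivalent to each of (NC) and (LC).*

**Theorem 3.** *Let $O$ be tame. The following are equivalent.*

1. *Every exponentiable map in $\mathcal A(O)$ satisfies (CC).*
2. *Every neutral arrow of $O$ whose target admits an active arrow to an elementary object is invertible.*

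*These conditions fail for the pattern $\Delta^{{\rm op},\flat}\times\Delta^{{\rm op},\flat}$ describing $E_2$-monoids.*

**Corollary 4.** *Over a separated pattern, a map is exponentiable if and only if it satisfies (CC). This applies to every extendable pattern in the sense of [CH].*

Separatedness is equivalent to axiom (3) of robustness [BLR, §7.2], so all the other robustness axioms can be deleted from Theorem B. Corollary 4 also closes a gap in the case of $G$-operads (Remark 7.2).

For patterns that are not tame I do not obtain an exact factorization criterion. Examples 7.4 and 7.5 show that the last two implications of Theorem 1 can both be strict there.

The proofs rest on two invariants of algebrads that commute with colimits over an arbitrary pattern (Proposition 3.2). From [BLR] they use only the presentation recalled in Theorem 2.2.

## 2. Preliminaries

For a functor $u\colon I\to S$, put
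$$[I]=\operatorname{colim}_{i\in I}\operatorname{Map}_S(-,ui)\in{\rm PSh}(S).$$
Then $[I](s)=|I\times_SS_{s/}|$, so $u$ is cofinal if and only if $[I]$ is terminal. We use the following standard facts [HTT, §4.1].

* **(C1)** If $u$ is cofinal, then $v$ is cofinal if and only if $vu$ is.
* **(C2)** If $vu$ is cofinal and $v$ is fully faithful, then $u$ and $v$ are cofinal.
* **(C3)** Cofinal functors preserve terminal objects and are closed under retracts.

By (C2), (CC) implies (NC). We also use that pullback along a left or right fibration preserves colimits of categories [AF, Lemma 3.2.1].

By (A1), each term of the limit in (A3) is a space of *active* arrows into an elementary quotient of $\bar y$. Moreover, (A3) makes the functor in (A2) fully faithful. Given (A1) and (A3), condition (A2) can therefore be checked on spaces of objects.

**Lemma 2.1** (noted in [BLR, §1.1]). *For $Q\in\mathcal A(O)$ we have $\mathcal A(O)_{/Q}\simeq\mathcal A(Q)$.*

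*Proof.* We have $E(\bar x)\simeq E(x)$ for $\bar x\in Q$ over $x$. Consider a functor $P\to Q$. By [HTT, 2.4.1.3], it satisfies (A1) if and only if $P\to O$ does and $P\to Q$ preserves inert arrows. The two notions of inert arrow in $P$ then agree. The two versions of (A3) are equivalent by passing to fibres over the equivalence (A3) for $Q$. The same argument applies to (A2) on spaces of objects. ∎

It thus suffices to prove Theorem 1 when $Q=O$. Until the end of §6 we write $\mathcal A=\mathcal A(O)$, and $\times$ is the product in $\mathcal A$.

A *string* is a functor $t\colon[n]\to O^{\rm act}$. Strings form a category $\Phi$, in which a map $s\to t$ is a map $\varphi\colon[m]\to[n]$ together with a pointwise inert transformation $t\varphi\Rightarrow s$. Write $\langle t\rangle$ for the representable presheaf. For $h\colon x\to z$ active and $\alpha\colon z\to z'$ inert, let $h_\alpha\colon x_\alpha\to z'$ be the active part of $\alpha h$.

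**Theorem 2.2** ([BLR, §§4.3–4.4, in the proof of Theorem D]). *Send an algebrad $X$ to the presheaf $t\mapsto\operatorname{Map}_{/O}([n],X)$. This identifies $\mathcal A$ with the full subcategory of ${\rm PSh}(\Phi)$ of objects that are local for the following set $\Sigma$ of maps.*

* **(S1)** *The spines $\langle t_{0,1}\rangle\sqcup_{\langle t_1\rangle}\cdots\sqcup_{\langle t_{n-1}\rangle}\langle t_{n-1,n}\rangle\to\langle t\rangle$, for $n\geq2$.*
* **(S2)** *For $x\in O$, the map to $\langle x\rangle$ from the constant string $[3]\to\{x\}$ with its edges $02$ and $13$ collapsed.*
* **(S3)** *For $z\in O$, the map $\operatorname{colim}_{(z\to e)\in E(z)^{\rm op}}\langle e\rangle\to\langle z\rangle$.*
* **(S4)** *For $h\colon x\to z$ active, the map $\langle x\rangle\sqcup_{\operatorname{colim}\langle x_\alpha\rangle}\operatorname{colim}\langle h_\alpha\rangle\to\langle h\rangle$, with colimits over $\alpha\in E(z)^{\rm op}$.*

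Let $L\colon{\rm PSh}(\Phi)\to\mathcal A$ be the localization, and put $D_t=L\langle t\rangle$. This is the free algebrad on a lift $\bar t$ of $t$.

## 3. Two invariants that commute with colimits

The maps of $\Phi$ whose inert transformation is invertible form the category of simplices of $O^{\rm act}$. Restricting a presheaf to this subcategory gives a simplicial space over the nerve of $O^{\rm act}$. Taking the associated category defines a colimit-preserving functor
$$\mathsf a\colon{\rm PSh}(\Phi)\to{\rm Cat}_{/O^{\rm act}}.$$
For an algebrad $X$ we have $\mathsf aX=X^{\rm act}$.

Let $\mathcal I$ be the category whose objects are the inert arrows of $O$ and whose morphisms are the commutative squares with the other two sides active. By uniqueness of factorizations, the source functor $\mathcal I\to O^{\rm act}$ is a right fibration. Its fibre $I(x)$ is the space of inert arrows out of $x$. The description of maps in $\Phi$ gives
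$$\mathsf a\langle t\rangle=[n]\times_{O^{\rm act}}\mathcal I,\tag{1}$$
which lies over $O^{\rm act}$ by the target functor. It is a right fibration over $[n]$ with fibres $I(t_i)$.

**Lemma 3.1.** *Let $B$ be an algebrad, and let $\Psi$ be a colimit-preserving functor from ${\rm Cat}_{/B^{\rm act}}$ to a presentable category. Suppose that, for every active $x\to z$ in $B$ with $z$ non-elementary,*

* *$\Psi(\{z\})$ is initial, and*
* *$\Psi(\{x\})\to\Psi(\{x\to z\})$ is an equivalence, where $\{x\to z\}$ is a copy of $[1]$.*

*Then $\Psi\mathsf a$ inverts the $L$-equivalences in ${\rm PSh}(\Phi)_{/B}$. In particular, it preserves colimits on $\mathcal A_{/B}$.*

*Proof.* Since $B$ is local, $\mathcal A_{/B}$ is the localization of ${\rm PSh}(\Phi)_{/B}$ at the maps of $\Sigma$ equipped with a map to $B$. By [HTT, 5.5.4.20], it suffices to show that these are inverted.

By (1), $\mathsf a$ sends (S1) and (S2) to the pullbacks along $\mathcal I\to O^{\rm act}$ of the spine and completeness colimits in ${\rm Cat}$. These pullbacks are again colimits. So $\mathsf a$ already inverts (S1) and (S2).

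It sends (S3) to the map of spaces
$$I'(z):=\operatorname{colim}_{(z\to e)\in E(z)^{\rm op}}I(e)\longrightarrow I(z).$$
On fibres over an elementary $e'\in O$, this is $\operatorname{colim}_{z\to e}\operatorname{Map}^{\rm int}(e,e')\to\operatorname{Map}^{\rm int}(z,e')$, an equivalence by the co-Yoneda lemma. For a space $T$ over $B^{\rm act}$ we have $\Psi(T)=\operatorname{colim}_{\tau\in T}\Psi(\{\tau\})$. The non-elementary components contribute nothing, so (S3) is inverted.

A right fibration over $[1]$ is naturally the mapping cylinder of its transport map. Hence $\mathsf a$ sends (S4) to
$$I(x)\sqcup_{I'(z)\times\{0\}}\bigl(I'(z)\times[1]\bigr)\longrightarrow I(x)\sqcup_{I(z)\times\{0\}}\bigl(I(z)\times[1]\bigr).$$
By the second hypothesis, deleting the non-elementary components of $I'(z)$ and $I(z)$ does not change the values of $\Psi$. After this deletion the map is an equivalence. ∎

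Call an elementary object $b$ of an algebrad $B$ *primitive* if the non-invertible arrows form a sieve in $B^{\rm act}_{/b}$. For $K\to B^{\rm act}$ and $k$ in the fibre $K_b$, let $K^+_{/k}\subset K_{/k}$ be the sieve of arrows whose image in $B$ is not invertible. For an algebrad $X$ over $B$, this notation refers to $K=X^{\rm act}$.

**Proposition 3.2.** *Let $b\in B$ be primitive.*

*(a) The functor $Z\mapsto(\mathsf aZ)_b$ on ${\rm PSh}(\Phi)_{/B}$ preserves colimits and inverts $L$-equivalences.*

*(b) Let $X\in\mathcal A_{/B}$, $d\in X_b$ and $S=X^+_{/d}$. For $K\to X^{\rm act}$ put*
$$\Lambda(K)=\operatorname*{colim}_{(k,\xi)\in K_b\times_{X_b}(X_b)_{/d}}\ [K^+_{/k}]\ \in{\rm PSh}(S),\tag{2}$$
*where $K^+_{/k}\to S$ is given by mapping to $X$ and composing with $\xi$. Then $\Lambda\mathsf a$ preserves colimits and inverts $L$-equivalences on ${\rm PSh}(\Phi)_{/X}$.*

*Proof.* (a) The functor $\{b\}\to B^{\rm act}$ is the composite of the cosieve inclusion $\{{\rm id}_b\}\to B^{\rm act}_{/b}$, which is a left fibration, and a right fibration. So $K\mapsto K_b$ preserves colimits. The hypotheses of Lemma 3.1 hold because $b$ is elementary.

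(b) For a category $C$ over $[1]$, let $\Gamma C$ be its category of sections. By [AF, Lemma 5.1.1],
$$C\simeq C_0\sqcup_{\Gamma C\times\{0\}}(\Gamma C\times[1])\sqcup_{\Gamma C\times\{1\}}C_1.\tag{3}$$
If $C$ lies over the cone $S^\triangleright$, then $\Gamma C$ maps to $S$ through $C_0$. We claim that $C\mapsto[\Gamma C]$ preserves colimits on ${\rm Cat}_{/S^\triangleright}$.

For $N\in{\rm PSh}(S)$, let $S_N\to S^\triangleright$ be its collage. It is obtained by adjoining to $S$ an object $\infty$ with $\operatorname{Map}(s,\infty)=N(s)$. This functor is an equivalence over $0$ and over $1$, and $\Gamma S_N\to S$ is the right fibration of $N$. Thus (3) gives, naturally in $C$,
$$\operatorname{Map}_{/S^\triangleright}(C,S_N)\simeq\operatorname{Map}_{/S}(\Gamma C,\Gamma S_N)\simeq\operatorname{Map}([\Gamma C],N).$$
This proves the claim.

Collapsing the complement of the sieve $S$ gives a functor $X^{\rm act}_{/d}\to S^\triangleright$. Take $C=K\times_{X^{\rm act}}X^{\rm act}_{/d}$, which preserves colimits in $K$. Its fibre $C_1$ is the index category in (2). The functor $\Gamma C\to C_1$ is a cocartesian fibration with fibres $K^+_{/k}$. Hence $[\Gamma C]\simeq\Lambda(K)$ naturally in $K$, and $\Lambda$ preserves colimits.

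If $K$ is a single object, or a single arrow with non-elementary target, then every $K^+_{/k}$ in (2) is empty. So Lemma 3.1 applies over $X$. ∎

We write $\Lambda(Y)$ for $\Lambda(Y^{\rm act})$. If $K_b\to X_b$ is an equivalence, the index category in (2) has a terminal object, and
$$\Lambda(K)=[K^+_{/d}].\tag{4}$$
In particular, $\Lambda(X)$ is terminal.

## 4. Free algebrads on strings

We first construct an algebrad with primitive objects. A *marking* of $x\in O$ is a union of connected components of $E(x)$.

Define an ordinary category $M_0$ over the homotopy category ${\rm h}O$ as follows. Its objects are pairs $(x,U)$ with $U$ a marking of $x$. An arrow $(x,U)\to(y,V)$ is a pair $(f,W)$, where $f\colon x\to y$ and $W\subset V$ is a marking such that

$$\text{for every }\alpha\in W,\text{ the arrow }\alpha f\text{ is inert and belongs to }U.\tag{5}$$

Composition is
$$(f',W')\circ(f,W)=\bigl(f'f,\ \{\alpha\in W':\alpha f'\in W\}\bigr).$$
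It is associative, with identities $({\rm id},U)$. Put $M=O\times_{{\rm h}O}M_0$.

**Lemma 4.1.** *$M$ is an algebrad, and $x\mapsto(x,\emptyset)$ is a map of algebrads $O\to M$. The full subcategory $M'$ on the objects $(x,E(x))$ is a subalgebrad. For $e$ elementary, an active arrow $(f,W)$ into $b_e=(e,E(e))$ is invertible if and only if $W\neq\emptyset$. In particular, $b_e$ is primitive.*

*Proof.* For $i\colon x\to y$ inert and $U$ a marking of $x$, put $V=\{\alpha:\alpha i\in U\}$. An arrow $k$ out of $y$ is inert if and only if $ki$ is. Hence precomposition with $(i,V)$ is a bijection from lifts of any $f'\colon y\to z$ to lifts of $f'i$. So $(i,V)$ is cocartesian, which proves (A1).

Markings are locally constant functions $E(y)\to\{0,1\}$. For elementary $e$, the category $E(e)$ has an initial object, so $e$ has exactly two markings. The conditions $W\subset V$ and (5) are imposed pointwise on $E(y)$, which gives (A3). The space of objects of $M_x$ is the set of markings of $x$, which gives (A2). The assertions about $O\to M$ and $M'$ follow from these descriptions.

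If $(f,W)\colon(x,U)\to b_e$ is active and $W=E(e)$, then (5) makes $f$ inert, hence invertible, and forces $U=E(x)$. So $(f,W)$ is invertible. The arrows with $W=\emptyset$ form a sieve that does not contain the identity. ∎

**Proposition 4.2.** *Let $t$ be a string of length $n$.*

*(a) For $e$ elementary, the space of objects of $D_t$ over $e$ is $\coprod_{i=0}^n\operatorname{Map}^{\rm int}(t_i,e)$, via $(i,\alpha)\mapsto\alpha_!\bar t_i$. We call $i$ the* level *of this object.*

*(b) Every elementary object $d$ of $D_t$ is primitive. If $d$ has level $0$, every active arrow into $d$ is invertible.*

*(c) If $d$ has level $i\geq1$, define its* generator *$g_d\colon y_d\to d$ to be the active part of $\bar t_{i-1}\to\bar t_i\to d$. Then $g_d$ is terminal among the non-invertible active arrows into $d$. All elementary quotients of $y_d$ have level $i-1$.*

*Proof.* Lift $t$ to $M'$ by giving each arrow $t_{i-1}\to t_i$ the marking $W=\emptyset$. This defines a map $D_t\to M'$. Put $K=\mathsf a\langle t\rangle$ and $b=b_e$.

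An arrow of $K$ that lies over a non-identity arrow of $[n]$ has marking $\emptyset$. So (1) gives
$$K_b=\coprod_i\operatorname{Map}^{\rm int}(t_i,e),\qquad K^+_{/(i,\alpha)}\simeq\{0<\dots<i-1\}.$$
By Proposition 3.2(a), $K_b\simeq(D_t)_b$. The space of objects of $M'_e$ is a point, so (a) follows.

Since $(D_t)_b$ is a groupoid, an active arrow into $d$ is invertible if and only if its image in $M'$ is. Thus $d$ is primitive. By Proposition 3.2(b) and (4), the functor $K^+_{/d}\to(D_t)^+_{/d}$ is cofinal. Its target is therefore empty if $i=0$, and has terminal object $g_d$ otherwise. Finally, $y_d$ is an inert pushforward of $\bar t_{i-1}$. ∎

We record two consequences.

**(F1)** If all elementary quotients of $v\in D_t$ have level $0$, then every active arrow into $v$ is locally invertible.

**(F2)** Suppose $s\to t$ lies over an interval inclusion $\varphi$. Then $D_s\to D_t$ sends level $i$ to level $\varphi(i)$ and generators to generators. So it preserves non-invertibility of active arrows into elementary objects. In particular, its fibres over elementary objects are groupoids.

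## 5. Necessity

Fix $P\in\mathcal A$, an active $g\colon y\to e$ in $O$ with $e$ elementary, and $c\in P_e$. A *pointed algebrad* is an algebrad $X$ with an object $\bar y$ over $y$. The initial one is $D_y$. Put
$$\mathcal R(X)=P^{\rm act}_{/c}\times_{O^{\rm act}_{/e}}X^{\rm act}_{/\bar y}.$$
This is functorial in pointed algebrads, and $\mathcal R(O)=\mathcal R$.

Suppose that $d\in X_e$ lies over a primitive object of some algebrad, and that the sieve $X^+_{/d}$ has a terminal object $\bar y\to d$ over $g$. Then $X^+_{/d}\simeq X^{\rm act}_{/\bar y}$, and so
$$(P\times X)^+_{/(c,d)}\simeq\mathcal R(X).\tag{6}$$

**Proposition 5.1.** *If $P\times-$ preserves the pushout $X=O\sqcup_{D_y}D_g$ in $\mathcal A$, then $\mathcal R^{\rm loc}\subset\mathcal R$ is cofinal. In particular, exponentiable algebrads satisfy (LC).*

*Proof.* Let $\bar g\colon\bar y\to d$ be the universal arrow of $D_g$, and use the same names for its image in $X$. Put $b=b_e$. The map $O\to M$ of Lemma 4.1 and the arrow $(g,\emptyset)\colon(y,\emptyset)\to b$ define a map $X\to M$. The image of $\bar g$ is not invertible. So $(D_g)^+_{/d}$, formed relative to $M$, has terminal object $\bar g$ by Proposition 4.2(c).

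Let $T$ be $O$ or $P$. In either case $T\times X$ is the pushout of
$$T\leftarrow T\times D_y\to T\times D_g.$$
The first two terms have empty fibre over $b$. Proposition 3.2(a) therefore gives $(T\times D_g)_b\simeq(T\times X)_b$.

Fix an object $d'$ of this fibre and form the associated functor $\Lambda$. It takes the initial value on $T$ and on $T\times D_y$. Hence $\Lambda(T\times D_g)\simeq\Lambda(T\times X)$ is terminal. By (4),
$$(T\times D_g)^+_{/d'}\longrightarrow(T\times X)^+_{/d'}$$
is cofinal.

For $T=O$, this shows that $\bar g$ is terminal in $X^+_{/d}$. For $T=P$ and $d'=(c,d)$, it then shows, by (6), that $\mathcal R(D_g)\to\mathcal R(X)$ is cofinal.

Let $\mathcal R'\subset\mathcal R(X)$ be the full preimage of $\mathcal R^{\rm loc}$. By (F1), the functor $\mathcal R(D_g)\to\mathcal R(X)$ factors through $\mathcal R'$. So $\mathcal R'\subset\mathcal R(X)$ is cofinal by (C2). The pointed maps $O\to X\to O$ exhibit $\mathcal R^{\rm loc}\subset\mathcal R$ as a retract of this inclusion. Now apply (C3). ∎

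## 6. Sufficiency

We pass through the following condition on $(g,c)$.

**(U)** Every map $X\to X'$ of pointed algebrads induces a cofinal functor $\mathcal R(X)\to\mathcal R(X')$.

**Lemma 6.1.** *(a) Let $(X,\bar y)$ be a pointed algebrad. Every neutral $s\colon w\to y$ has a neutral lift $\bar s\colon\bar w\to\bar y$, and every such lift is cartesian for $X\to O$.*

*(b) If $\mathcal R^{\rm neu}\subset\mathcal R$ is cofinal, then (U) holds for $(g,c)$.*

*Proof.* (a) By (A2) and the equivalence $s^*$, there is $\bar w\in X_w$ with $(\alpha s)_!\bar w\simeq\alpha_!\bar y$ naturally in $\alpha\in E(y)$. By (A3), the inert arrows $\bar w\to\alpha_!\bar y$ assemble to a locally invertible lift $\bar s$. It is neutral because $\bar s^*$ is identified with $s^*$.

Now let $\bar s$ be any neutral lift. For $k\colon x\to w$ and $\bar x\in X_x$, consider
$$\operatorname{Map}^k(\bar x,\bar w)\to\operatorname{Map}^{sk}(\bar x,\bar y)\to\lim_{\alpha\in E(y)}\operatorname{Map}^{\alpha sk}(\bar x,\alpha_!\bar y).$$
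The second map is an equivalence by (A3). The composite is the map (A3) for $\bar w$, reindexed along $s^*$. Hence the first map is an equivalence.

(b) Let $\mathcal R^{\rm neu}(X)\subset\mathcal R(X)$ be the full subcategory where the arrow into $\bar y$ is neutral. By (a), the projection $\mathcal R(X)\to\mathcal R$ is an equivalence on mapping spaces with target in $\mathcal R^{\rm neu}(X)$, and it restricts to an equivalence $\mathcal R^{\rm neu}(X)\simeq\mathcal R^{\rm neu}$. It therefore identifies the relevant comma categories, so $\mathcal R^{\rm neu}(X)\subset\mathcal R(X)$ is cofinal. A pointed map $X\to X'$ restricts to an equivalence between these cofinal subcategories. Apply (C1). ∎

Let $F\colon{\rm PSh}(\Phi)\to\mathcal A$ be the colimit-preserving functor with $F\langle t\rangle=P\times D_t$. The next lemma is an ∞-categorical form of the sketch criterion of Thompson–Carlson [TC, §3].

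**Lemma 6.2.** *If $F$ inverts $\Sigma$, then $P$ is exponentiable.*

*Proof.* The functor $H(Z)=L(P\times Z)$ preserves colimits of presheaves, and $HL(Z)=P\times LZ$. Both $H$ and $F$ are left Kan extended from representables, on which $F$ agrees with $HL$. So the canonical map $H\to HL$ factors as
$$H\xrightarrow{\ \mu\ }F\xrightarrow{\ \nu\ }HL.$$
For $X\in\mathcal A$, the composite $\nu_X\mu_X$ is an equivalence.

Both $F$ and $HL$ invert $L$-equivalences, and $\nu$ is invertible on $\langle t\rangle$. Hence $\nu$ is invertible on $D_t$, and then so is $\mu$. It follows that
$$F\xrightarrow{\ \nu\ }HL\xrightarrow{\ \mu L\ }FL\simeq F$$
is invertible on representables. It is a transformation between colimit-preserving functors, so it is invertible everywhere.

Thus $\nu_X$ has both a left and a right inverse for $X\in\mathcal A$. So $P\times-\simeq F|_{\mathcal A}$, which preserves colimits. Since $\mathcal A$ is presentable, this functor has a right adjoint. ∎

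**Proposition 6.3.** *If (U) holds for all $(g,c)$, then $P$ is exponentiable.*

*Proof.* Let $A\to\langle t\rangle$ be a map in $\Sigma$. Put
$$B=D_t,\qquad Y=P\times B,\qquad Y'=F(A).$$
By Lemma 6.2, we must show that $\phi\colon Y'\to Y$ is an equivalence. Regard $Y$ and $Y'$ as algebrads over $B$, whose elementary objects are all primitive. The level of an elementary object of $Y'$ means the level of its image in $B$.

**Step 1: objects.** Write $A=\operatorname{colim}_j\langle s_j\rangle$. In $\mathcal A$ we have $Y'=\operatorname{colim}_j(P\times D_{s_j})$ and $B=\operatorname{colim}_jD_{s_j}$. For $b\in B$ over an elementary $e$, Proposition 3.2(a) gives
$$Y'_b\simeq\operatorname{colim}_j\bigl(P_e\times(D_{s_j})_b\bigr)\simeq P_e\times B_b\simeq P_e\simeq Y_b.\tag{7}$$
So $\phi$ is an equivalence on spaces of objects over each elementary $e$. By (A2), the same holds over every object of $O$.

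**Step 2: a common cofinal diagram.** Let $d\in Y'$ be elementary of level $i\geq1$, with $\phi(d)=(c,b)$. Let $g\colon y\to e$ be the image in $O$ of the generator $g_b\colon y_b\to b$, and point $B$ by $y_b$. We claim that
$$\mathcal R(D_y)\longrightarrow\mathcal R(B)\simeq Y^+_{/\phi d}\tag{8}$$
factors through a cofinal functor $\mathcal R(D_y)\to Y'^+_{/d}$.

Since $i\geq1$, we are in case (S1) or (S4). Form $\Lambda$ for the pair $(Y',d)$. Suppose that $\langle s\rangle$ is one of the terms defining $A$, and that all objects of $D_s$ over $b$ have level $0$ in $D_s$. Then $\Lambda(P\times D_s)$ is initial, by (2) and Proposition 4.2(b). In case (S1) this applies to every term except $\langle t_{i-1,i}\rangle$. In case (S4) it applies to $\langle x\rangle$ and all the $\langle x_\alpha\rangle$. Therefore
$$*\simeq\Lambda(Y')\simeq\operatorname{colim}_{j\in J}\Lambda(P\times D^j),$$
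where:

* in case (S1), $J$ is a point and $D^j=D_{t_{i-1,i}}$;
* in case (S4), $J=E(z)^{\rm op}$ and $D^\alpha=D_{h_\alpha}$.

By (F2), the fibres $D^j_b$ are groupoids, and their objects have level $1$ in $D^j$. Let $\mathcal E\to J$ be the left fibration with these fibres. In case (S1), $\mathcal E$ is a point by Proposition 4.2(a). In case (S4), $b$ corresponds to some $\beta\in E(z)$ and $D^\alpha_b=\operatorname{Map}_{E(z)}(\alpha,\beta)$, so $\mathcal E=(E(z)_{/\beta})^{\rm op}$. In both cases $\mathcal E$ is weakly contractible.

By (7), the index category in (2) for $P\times D^j$ is $(P_e)_{/c}\times D^j_b$, naturally in $j$. Its subcategory $\{{\rm id}_c\}\times D^j_b$ is cofinal. Hence
$$*\simeq\operatorname*{colim}_{(j,b')\in\mathcal E}\bigl[(P\times D^j)^+_{/(c,b')}\bigr]\quad\text{in }{\rm PSh}(Y'^+_{/d}).\tag{9}$$

For $(j,b')\in\mathcal E$, point $D^j$ by the source of the generator $g_{b'}$, which lies over $g_b$. By (6), the category in brackets is $\mathcal R(D^j)$. The transition maps preserve generators, so they are pointed maps. By (U) they induce cofinal functors, and so the diagram in (9) sends every arrow to an equivalence. As $\mathcal E$ is weakly contractible, each term is equivalent to the colimit and is therefore terminal.

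This says that $\mathcal R(D^j)\to Y'^+_{/d}$ is cofinal. Precomposing with the cofinal functor $\mathcal R(D_y)\to\mathcal R(D^j)$ proves the claim.

**Step 3: arrows.** We show by induction on the level $i$ of an elementary $d\in Y'$ that
$$\operatorname{Map}^{\rm act}_{Y'}(v,d)\to\operatorname{Map}^{\rm act}_Y(\phi v,\phi d)$$
is an equivalence for every $v\in Y'$. On the components over invertible arrows of $B$, this follows from (7). Write $\operatorname{Map}^+$ for the remaining components. These are empty if $i=0$.

Let $i\geq1$. The category of elements of the presheaf $\operatorname{Map}^+_{Y'}(-,d)$ on $Y'^{\rm act}$ is $Y'^+_{/d}$, and likewise for $Y$. Both functors
$$\mathcal R(D_y)\to Y'^+_{/d},\qquad\mathcal R(D_y)\to Y^+_{/\phi d}$$
are cofinal, the first by Step 2 and the second by (U). The map on $\operatorname{Map}^+$ is therefore
$$\operatorname*{colim}_{\omega\in\mathcal R(D_y)}\operatorname{Map}^{\rm act}_{Y'}(v,w_\omega)\longrightarrow\operatorname*{colim}_{\omega\in\mathcal R(D_y)}\operatorname{Map}^{\rm act}_Y(\phi v,\phi w_\omega),$$
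where $w_\omega\to d$ is the image of $\omega$.

The image of $w_\omega$ in $B$ comes from $D_y$. So its elementary quotients are elementary quotients of $y_b$, which have level $i-1$. By (A3) and the induction hypothesis, the displayed map is a termwise equivalence. This completes the induction.

By (A1) and (A3), $\phi$ is fully faithful. By Step 1, it is essentially surjective. ∎

**Proof of Theorem 1.** Reduce to $Q=O$ by Lemma 2.1. The first implication is (C2). The second is Lemma 6.1(b) together with Proposition 6.3. The third is Proposition 5.1. ∎

## 7. Exact criteria and examples

A pattern is *sound* [BHS, §3.3] if, for every active $h\colon x\to y$, the category of pairs $(\alpha\in E(y),\ \beta\in E(x_\alpha))$ maps to $E(x)$ by an initial functor. For an *extendable* pattern [CH, Definition 8.5], we use only that the maps
$$(O^{\rm act}_{/y})^\simeq\to\lim_{(y\to e)\in E(y)}(O^{\rm act}_{/e})^\simeq\tag{10}$$
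are equivalences.

**Lemma 7.1.**

*(a) Sound patterns are tame.*

*(b) Extendable patterns are separated.*

*(c) A pattern is separated if and only if it satisfies axiom (3) of robustness: an arrow $f\colon x\to y$ is inert whenever $\alpha f$ is inert for all $\alpha\in E(y)$.*

*(d) An algebrad over a tame pattern is tame.*

*Proof.* (a) Let $s\colon w\to y$ be locally invertible. The category of pairs for $s$ is ${\rm Fun}([1],E(y))$, and its functor to $E(w)$ is $s^*\circ{\rm ev}_1$. The functor ${\rm ev}_1$ is a left adjoint, hence initial. By the dual of (C1), $s^*$ is initial. It is also a map of left fibrations over $O^{\rm el}$, hence itself a left fibration. So it is an equivalence.

(b) The families of invertible arrows form a contractible subspace of the limit in (10). Thus a locally invertible arrow into $y$ is equivalent to ${\rm id}_y$.

(c) Under axiom (3), a locally invertible arrow is both inert and active, hence invertible. Conversely, if all $\alpha f$ are inert, then the active part of $f$ is locally invertible, by cancellation of inert arrows. In a separated pattern it is then invertible.

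(d) The image $s$ of a locally invertible arrow $\bar s$ is locally invertible, and $\bar s^*$ is identified with $s^*$. ∎

**Proof of Theorem 2.** Sound patterns are tame by Lemma 7.1(a), and separated patterns are tame by definition. Over a tame pattern, $\mathcal R^{\rm neu}=\mathcal R^{\rm loc}$ by Lemma 7.1(d). Apply Theorem 1. ∎

**Proof of Theorem 3.** Assume (2). Let $\bar s$ be a neutral arrow of an algebrad $Q$ whose target admits an active arrow to an elementary object. Its image in $O$ is invertible, and $\bar s$ is cartesian by Lemma 6.1(a). So $\bar s$ is invertible. Thus $\mathcal R^{\rm iso}=\mathcal R^{\rm neu}$, and (1) follows from Theorem 2.

Assume (1). Let $s\colon w\to y$ be neutral, and let $g\colon y\to e$ be active with $e$ elementary. Put $Q=D_g$.

We first show that *every* map $P\to Q$ is exponentiable, by checking (LC). Let $g'\colon y'\to d'$ be active in $Q$ with $d'$ elementary.

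* If $g'$ is invertible, then $\mathcal R$ has a terminal object, which lies in $\mathcal R^{\rm iso}$.
* Otherwise $d'$ has level $1$, and $g'=g_{d'}s'$ with $s'$ active. By (F1), $s'$ is locally invertible, and hence neutral because $Q$ is tame. So all elementary quotients of $y'$ have level $0$. Then (F1) gives $\mathcal R^{\rm loc}=\mathcal R$.

Let $\bar g\colon\bar y\to d$ be the universal arrow of $Q$, and let $\bar s$ be a neutral lift of $s$ with target $\bar y$. Let $P=D_{gs}\to Q$ classify $\bar g\bar s$. This map is exponentiable, so it satisfies (CC). Hence the universal arrow $f$ of $P$ factors as $f_2f_1$ over $\bar g\circ\bar s$.

The arrow $f_2$ is not invertible, since $\bar g$ is not. As $f$ is terminal among the non-invertible active arrows into its target, $f$ is a retract of $f_2$ in the slice. Therefore $\bar g\bar s$ is a retract of the terminal object $\bar g$ of $Q^+_{/d}$, and so is itself terminal. Thus $\bar s$ is invertible, and so is $s$.

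Finally, consider $\Delta^{{\rm op},\flat}\times\Delta^{{\rm op},\flat}$, whose only elementary object is $([1],[1])$. The category $E([a],[b])$ is a set with $ab$ elements. An active arrow $([k],[l])\to([a],[b])$ is a pair of decompositions $k=k_1+\dots+k_a$ and $l=l_1+\dots+l_b$ into non-negative integers. It is locally invertible if and only if $(k_i,l_j)=(1,1)$ for all $i,j$.

If $ab\neq0$, such an arrow is an identity. If $ab=0$, then $kl=0$ and the arrow is neutral. So the pattern is tame. Condition (2) fails for
$$([0],[0])\longrightarrow([0],[1])\longrightarrow([1],[1]).\qquad∎$$

**Proof of Corollary 4.** A separated pattern is tame and satisfies condition (2) of Theorem 3. Combine Theorems 1 and 3 with Lemma 7.1(b). ∎

**Remark 7.2 (equivariant operads).** For a finite group $G$, the necessity of (CC) for $G$-operads is deduced in [BLR] from the assertion that ${\rm Span}(\mathbb F_G)$ is robust. The verification in [BLR, §7.4] uses that $X\mapsto X/G$ preserves pullbacks. For $G\neq1$ this fails for $G/1\to G/G\leftarrow G/1$, whose pullback has $|G|$ orbits. The same square violates axiom (4b) of robustness.

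The pattern is nevertheless separated, because a map of finite $G$-sets is invertible if its pullback to every orbit is. So Corollary 4 proves the characterization for $G$-operads. The same reasoning applies to ${\rm Span}(\mathbb F_T)$ for any orbital category $T$, and to spans of $\pi$-finite spaces with the point as elementary object.

**Example 7.3 (an exponentiable object failing (CC)).** Let $O=[2]$, with all arrows active and only the object $2$ elementary. Let $P\subset O$ be the subcategory omitting only the arrow $1\to2$. It is an algebrad. It fails (CC), because $0\to2$ does not factor through $1$ in $P$. All arrows into $0$ or $1$ are neutral, so $P$ satisfies (NC) and is exponentiable.

The last two examples show that tameness cannot be dropped from Theorem 2.

**Example 7.4 ((LC) without exponentiability).** Take the same $P\subset[2]$, but let both $0$ and $2$ be elementary. All arrows into $0$ or $1$ are locally invertible, so (LC) holds.

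Consider the algebrads $X=\{0\to1\}$ and $X'=\{1\to2\}$. Their coproduct has contractible fibre over $1$, so it contains an arrow over $0\to2$. Hence so does $P\times(X\sqcup X')$. But $P\times X$ and $P\times X'$ both map to the algebrad $\{0\to1\}\cup\{2\}\subset[2]$, which has no such arrow. So $P\times-$ does not preserve this coproduct.

**Example 7.5 (exponentiability without (NC)).** Let $O$ be the ordinary category with objects $w,y,a,e$, of which $a$ and $e$ are elementary. Its non-identity inert arrows are $\pi\colon y\to a$ and $\pi_1,\pi_2\colon w\to a$. Its non-identity active arrows are $\theta\colon w\to w$, $s\colon w\to y$, $g\colon y\to e$ and $gs$. The relations are
$$\theta^2=\theta,\qquad s\theta=s,\qquad\pi s=\pi_1\theta=\pi_2\theta=\pi_1.$$
Let $P\subset O$ be the algebrad omitting only $g$. At $g$ we have $\mathcal R^{\rm neu}=\emptyset\neq\mathcal R$, so (NC) fails.

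At every other active arrow with elementary target, $\mathcal R$ has a terminal object lying in $\mathcal R^{\rm iso}$. So (U) holds there by Lemma 6.1(b). It remains to check (U) at $g$.

By Proposition 4.2, $D_y$ is the full subcategory on $w,y,a$. So $\mathcal R(D_y)$ has one object $\omega$, with endomorphisms $\{1,\theta\}$. Let $X$ be a pointed algebrad, and use the same names for the images in $X$ of the objects and arrows of $D_y$. An object of $\mathcal R(X)$ is an arrow $\rho\colon\bar x\to y$ over $s$. The classifying space of the comma category under $\rho$ is the retract of $\operatorname{Map}(\rho,\omega)$ split off by the idempotent $\theta$.

By (A3), the map $k\mapsto\pi_2k$ identifies the part of $\operatorname{Map}(\rho,\omega)$ over $\theta$ with $\operatorname{Map}^{\pi_1}(\bar x,a)$. This space contains the point $\pi\rho$. Since $\pi_2\theta k=\pi sk\simeq\pi\rho$ for every $k\colon\rho\to\omega$, the idempotent is constant at that point. Its retract is therefore contractible.

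So $\mathcal R(D_y)\to\mathcal R(X)$ is cofinal for every pointed $X$, and (U) follows from (C1). By Proposition 6.3, $P$ is exponentiable.
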